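\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Ground States for the Morse Potential\\ in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interaction energy of the Morse potential, a standard model of
cohesion in swarms. Minimizers are known to exist in the biologically relevant,
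non-H-stable regime. The energy is not convex there, and their uniqueness and
symmetry have remained open beyond one dimension. We prove that in two and three
dimensions, throughout this regime, the minimizer is unique up to translation
and radially symmetric. In three dimensions we find it in closed form: it is a
decreasing density on a ball together with a positive mass spread over the
boundary sphere. In two dimensions it is a density on a disc with an inverse
square root singularity at the edge. As a consequence, we identify the limit
shape of large clusters of Morse particles.
\end{abstract}

\section{Introduction}

Groups of animals or cells often keep a definite size and a sharp edge, although
each member reacts only to the positions of the others. The simplest explanation
is a pair force that pushes close individuals apart and pulls distant ones
together \cite{MEBS,LRC,DCBC}. For $N$ particles in $\R^n$ this gives the system
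\begin{equation}\label{eq:particles}
 \frac{dx_i}{dt}=-\frac1N\sum_{j\neq i}\nabla W(x_i-x_j),\qquad i=1,\dots,N .
\end{equation}
The usual choice of $W$ is the \emph{Morse potential}, borrowed from molecular
physics \cite{Morse}. In suitable units it reads
\begin{equation}\label{eq:morse}
 W(x)=Ce^{-|x|/\ell}-e^{-|x|},
\end{equation}
where $C>0$ and $\ell>0$ are the relative strength and range of the repulsion.
For large $N$, the system \eqref{eq:particles} is replaced by the equation
$\partial_t\rho=\operatorname{div}(\rho\,\nabla W\star\rho)$, which dissipates
the interaction energy
\begin{equation}\label{eq:energy}
 E[\rho]=\iint W(x-y)\,d\rho(x)\,d\rho(y).
\end{equation}
Its steady states are also the shapes of travelling flocks in the self-propelled
models of \cite{LRC,DCBC}. We are interested in those of least energy.

\begin{definition}[Ground state]
A \emph{ground state} is a minimizer of $E$ among all Borel probability measures
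on $\R^n$. No symmetry or regularity is assumed.
\end{definition}

The potential is repulsive near the origin and attractive far away when
$\ell<1$ and $C>\ell$, and it fails to be H-stable when in addition $C\ell^n<1$
\cite{DCBC}. We therefore work in the regime
\begin{equation}\label{eq:regime}
 \ell<1,\qquad \ell<C<\ell^{-n}.
\end{equation}
Here ground states exist and have compact support \cite{CCP,SST}, the dimension
of the support is bounded from below \cite{BCLR}, and minimizers of the particle
energy accumulate on them \cite{CP}. In one dimension the equilibria were
computed by Bernoff and Topaz \cite{BT}. In two and three dimensions simulations
produce round clusters, but we know of no earlier proof, for any parameters in
\eqref{eq:regime}, that the ground state is unique or that it is radial.

The main tool for such questions has been convexity of $E$ along linear
interpolation \cite{Lopes,CS1,FM}, which is tied to positivity of the Fourier
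transform $\widehat W$. Beyond the convex range, results are available for power
laws whose minimizers are simplices \cite{DLM}, and for power laws close to the
convex ones \cite{Shu2}. These do not apply to \eqref{eq:morse}: the failure of
H-stability means precisely that $\widehat W$ is negative at low frequencies.
The purely repulsive kernel $e^{-|x|}$ on a fixed ball does give a convex
problem, which was recently solved in two and three dimensions by Dajani
\cite{Daj}.

A different approach is to change the potential. The \emph{Quasi-Morse
potential} of Carrillo, Martin and Panferov \cite{CMP} is built from the
fundamental solutions of $1-\Delta$ and $\ell^{-2}-\Delta$. Carrillo, Huang and
Martin \cite{CHM} applied these two operators to the steady state equation,
reduced the convolution on a ball to a few explicit terms, and found the radial
flock profiles from the roots of a determinant. Their analysis takes radial
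symmetry as given and does not address minimality of the energy.

In this paper we carry their idea over to the Morse potential itself, and use it
to determine the ground states for $n=2,3$ in the whole regime
\eqref{eq:regime}. We first write $W$ as an average of one-dimensional
potentials, a device used for Riesz kernels by Carrillo and Shu \cite{CS2} and
related to the dimension reduction of Shu \cite{Shu1}. The operators of
\cite{CHM} do not annihilate the one-dimensional potential, but they leave a
remainder with a sign. This sign takes the place of convexity. In three
dimensions the squares of the operators do annihilate $W$ away from the origin,
a property of $e^{-|x|}$ also exploited in \cite{BC}, and the method of
\cite{CHM} then gives a closed formula.

Section~\ref{sec:red} introduces the one-dimensional problem, and
Section~\ref{sec:line} solves it. The ground states in three and two dimensions
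are described in Sections~\ref{sec:3d} and~\ref{sec:2d}.
Section~\ref{sec:further} treats the size of the support and the limit of many
particles. Some computations and a standard compactness argument are left to
the appendices.

\section{The Morse potential and its reduction to a line}\label{sec:red}

We put $k=1/\ell>1$, so that \eqref{eq:regime} becomes $1/k<C<k^n$. We write
$B_R$ for the open ball of radius $R$ about the origin, $d\omega$ for the uniform
probability measure on the unit sphere, and
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Define
\[
 g_3(x)=(1-x)e^{-x},\qquad
 g_2(x)=\int_0^{\pi/2}g_3(x\sin\vartheta)\sin\vartheta\,d\vartheta ,
\]
and, for $n=2,3$, the \emph{line potential}
\begin{equation}\label{eq:w}
 w(x)=Cg_n(k|x|)-g_n(|x|),\qquad x\in\R .
\end{equation}
It is continuous and integrable, and it tends to zero at infinity. On
$[0,\infty)$ it agrees with an entire function, whose derivatives we denote by
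$w',w'',\dots$. The properties that we need are collected below. Their proof is a
computation and is given in Appendix~\ref{app:line}.

\begin{prop}\label{prop:w}
Let $n\in\{2,3\}$ and assume \eqref{eq:regime}. Set
\[
 \gamma=(Ck)^{2/(n+1)}\in(1,k^2),\qquad a^2=\frac{k^2-\gamma}{\gamma-1},\qquad
 c=-2w'(0).
\]
Then $c>0$, and the following hold.
\begin{enumerate}[(i)]
\item $W(x)=\int_{S^{n-1}}w(\omega\cdot x)\,d\omega$ for all $x\in\R^n$.
\item For $\xi\neq0$, $\widehat w(\xi)$ has the same sign as $\xi^2-a^2$.
\item There is a nonzero finite positive measure $\kappa$ on $(0,k]$ such that
\begin{equation}\label{eq:H}
 H(x):=w''(x)+(1+k)w'(x)+kw(x)=\int e^{-sx}\,d\kappa(s),\qquad x\geq0 .
\end{equation}
\item There is a nonzero finite positive measure $\lambda$ on $(0,k]$ such that
\begin{equation}\label{eq:symbol}
 (1+\xi^2)(k^2+\xi^2)\,\widehat w(\xi)
 =\xi^2\Big(c-\int\frac{d\lambda(s)}{\xi^2+s^2}\Big),\qquad \xi\neq0 .
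\end{equation}
\end{enumerate}
\end{prop}

For a finite signed measure $\eta$ on $\R$ let
\[
 F[\eta]=\iint w(x-y)\,d\eta(x)\,d\eta(y)
 =\frac1{2\pi}\int\widehat w\,|\widehat\eta|^2\,d\xi ,
\]
and let $D$ be the infimum of $F$ over probability measures. The \emph{marginal}
$\rho_\omega$ of a measure $\rho$ on $\R^n$ is its image under
$x\mapsto\omega\cdot x$.

\begin{lemma}\label{lem:red}
Suppose that $F$ has a unique minimizer $\sigma$ up to translation, that $\sigma$
has compact support, and that all marginals of some probability measure $\rho_*$
on $\R^n$ are equal to $\sigma$. Then $\min E=D$, and the ground states are
exactly the translates of $\rho_*$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:w}(i), $E[\rho]=\int F[\rho_\omega]\,d\omega\geq D$ for
every probability measure $\rho$, with equality for $\rho_*$. If equality holds,
then $F[\rho_\omega]=D$ for all $\omega$, by continuity in $\omega$. Each marginal
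is thus a translate of $\sigma$, and $\rho$ has compact support. Move the centre
of mass of $\rho$ to the origin. Since $\sigma$ is even, it follows that
$\rho_\omega=\sigma$ for all $\omega$. Hence
$\widehat\rho(\xi)=\widehat\sigma(|\xi|)=\widehat{\rho_*}(\xi)$.
\end{proof}

In both dimensions we will construct $\rho_*$ from a measure on $\R^3$ of the form
\begin{equation}\label{eq:ansatz}
 \nu=\varrho(|x|)\one_{B_R}\,dx+\theta\,dS ,
\end{equation}
where $\theta$ is a constant and $dS$ is the area measure on $\partial B_R$. Two
elementary facts about such measures will be used. First, every marginal of $\nu$
has the density
\begin{equation}\label{eq:marginal}
 2\pi R\theta+2\pi\int_{|x|}^R r\varrho(r)\,dr,\qquad |x|<R .
\end{equation}
Second, let $Y_s(x)=e^{-s|x|}/(4\pi|x|)$ be the fundamental solution of
$s^2-\Delta$ in $\R^3$. The function $y(r)=r\,(Y_s\star\nu)(r)$ is a multiple of
$e^{-sr}$ for $r>R$, and $y'$ jumps by $-\theta R$ at $r=R$. On $[0,R]$ it is
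therefore the solution of
\begin{equation}\label{eq:yukawa}
 -y''+s^2y=r\varrho(r),\qquad y(0)=0,\qquad y'(R)+sy(R)=\theta R .
\end{equation}

Our main results, Theorems~\ref{thm:3d} and~\ref{thm:2d}, form the middle row of
Table~\ref{tab}. The other two rows are elementary. If $C\leq\ell$, then $W$ is
strictly increasing in $|x|$. If $C\geq\ell^{-n}$, then $\widehat W(\xi)>0$ for
$\xi\ne0$, so that $E$ is positive while its infimum is zero.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline\hline
 & $n=2$ & $n=3$\\
\hline
$C\leq\ell$ & point mass & point mass\\
$\ell<C<\ell^{-n}$ & radial density on a disc, & radial density on a ball,\\
 & unbounded at the edge & plus a spherical shell\\
$C\geq\ell^{-n}$ & none & none\\
\hline
\end{tabular}
\caption{Ground states of the Morse potential for $\ell<1$. Whenever a ground
state exists, it is unique up to translation.}
\label{tab}
\end{table}

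\section{Uniqueness theory of minimizers on the line}\label{sec:line}

In this section $n\in\{2,3\}$ and \eqref{eq:regime} holds. The dimension enters
only through Proposition~\ref{prop:w}. We begin with the minimization of $F$. The
decisive point is Step~2 of the proof, which excludes configurations made of
several clusters.

\begin{theorem}\label{thm:line}
We have $D<0$, and $F$ has a unique minimizer up to translation. When centred, it
is an even density $\sigma\in C^\infty([-R,R])$ with support $[-R,R]$ for some
$R>0$. It satisfies $w\star\sigma=D$ on $[-R,R]$, and
\begin{equation}\label{eq:edge}
 -\sigma'(R)>(1+k)\sigma(R)>0 .
\end{equation}
Moreover, every finite signed measure $\eta$ on $[-R,R]$ satisfies
\begin{equation}\label{eq:psd}
 F[\eta]\geq D\,\eta(\R)^2,
\end{equation}
with strict inequality if $\eta\neq0$ is supported in $[-R',R']$ for some $R'<R$.
\end{theorem}

\begin{proof}
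We proceed in five steps.

1. \emph{Minimizers exist, have compact support and have no atoms.}
By Proposition~\ref{prop:w}(ii), $F$ is negative on Gaussians of large variance.
Thus $D<0$, and Lemma~\ref{lem:compact} provides a minimizer. Let $\sigma$ be any
minimizer, $S$ its support, and $\phi=w\star\sigma-D$. Comparison with
$(1-\varepsilon)\sigma+\varepsilon\delta_x$ gives $\phi\geq0$ on $\R$. Since
$\int\phi\,d\sigma=0$, we have $\phi=0$ on $S$. As $\phi\to|D|$ at infinity, $S$ is
compact. With the notation $w_{2j}(x)=w^{(2j)}(|x|)$,
\begin{equation}\label{eq:phi2}
 \phi''=-c\,\sigma+w_2\star\sigma
\end{equation}
in the sense of distributions. At an atom of $\sigma$ the derivative $\phi'$ would
jump downwards, which is impossible at a minimum of $\phi$. Hence there are no
atoms, and $\phi\in C^1(\R)$.

2. \emph{The support is an interval.}
On $[0,\infty)$ consider the functions
\[
 v=-w-\frac{w'}{k},\qquad u=-w+\frac{w''}{k^2}=v-\frac{v'}{k}.
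\]
By \eqref{eq:H}, $v'+v=-H/k\leq0$. Hence $e^xv(x)$ is nonincreasing, and
$u\geq(1+1/k)v$. Together these give
\begin{equation}\label{eq:uv}
 v(x+y)\leq\frac{k}{k+1}\,e^{-y}\,u(x),\qquad x,y\geq0 .
\end{equation}
Suppose that $\R\setminus S$ has a bounded component $J$. Write
$\sigma=m_-\sigma_-+m_+\sigma_+$, where $m_\pm>0$, $m_-+m_+=1$, and $\sigma_-$,
$\sigma_+$ are probability measures to the left and to the right of $J$. Put
$I=\iint w(y-x)\,d\sigma_-(x)\,d\sigma_+(y)$. Integrating $\phi$ against
$\sigma_-$ gives $m_-F[\sigma_-]+m_+I=D$. Since $F[\sigma_-]\geq D$, we get
$I\leq D$. The energy is also stationary under translations of $\sigma_+$, so
$\iint w'(y-x)\,d\sigma_-(x)\,d\sigma_+(y)=0$. Therefore
\begin{equation}\label{eq:lower}
 \iint v(y-x)\,d\sigma_-(x)\,d\sigma_+(y)=-I\geq|D| .
\end{equation}
On the other hand, $\phi$ is nonnegative and smooth in $J$ and vanishes at its
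ends. It has a maximum point $x_0\in J$, where $\phi-\phi''/k^2\geq0$. This means
\[
 m_-\int u(x_0-x)\,d\sigma_-(x)+m_+\int u(y-x_0)\,d\sigma_+(y)\leq|D| .
\]
One of the two integrals is at most $|D|$, and after a reflection we may assume
that it is the first. Applying \eqref{eq:uv} to the distances $x_0-x$ and $y-x_0$,
\begin{align*}
 \iint v(y-x)\,d\sigma_-\,d\sigma_+
 &\leq\frac{k}{k+1}\int e^{-(y-x_0)}\,d\sigma_+(y)\int u(x_0-x)\,d\sigma_-(x)\\
 &\leq\frac{k}{k+1}\,|D| .
\end{align*}
This contradicts \eqref{eq:lower}. After a translation, $S=[-R,R]$ with $R>0$.

3. \emph{The minimizer has a smooth density satisfying \eqref{eq:edge}.}
By \eqref{eq:phi2} and the absence of atoms, $\sigma$ has the continuous density
$c^{-1}w_2\star\sigma$ on $[-R,R]$. The identities
\[
 (w_{2j}\star\sigma)''=2w^{(2j+1)}(0)\,\sigma+w_{2j+2}\star\sigma,\qquad j\geq1,
\]
show by induction that $\sigma\in C^\infty([-R,R])$, and also that
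$w_2\star\sigma\in C^1(\R)$. This last function equals $c\sigma$ on $[-R,R]$ and
$\phi''$ on $(R,\infty)$. Hence
\[
 \phi(R)=\phi'(R)=0,\qquad \phi''(R+)=c\sigma(R),\qquad \phi'''(R+)=c\sigma'(R).
\]
For $x>R$, \eqref{eq:H} gives
\[
 \phi''+(1+k)\phi'+k(\phi+D)=\int H(x-y)\,d\sigma(y).
\]
Let $x\downarrow R$ in this identity and in its derivative. Since $H>0$ and $H'<0$,
we obtain $c\sigma(R)>k|D|$ and $c\sigma'(R)+(1+k)c\sigma(R)<0$.

4. \emph{Inequality \eqref{eq:psd} holds, with the stated strictness.}
The quadratic form $\widetilde F[\eta]=F[\eta]-D\eta(\R)^2$ has the kernel $w-D$
and is nonnegative on positive measures. If $h$ is bounded and $\varepsilon$ is
small, then $(1+\varepsilon h)\sigma\geq0$. Since $\phi=0$ on $S$,
\[
 0\leq\widetilde F[(1+\varepsilon h)\sigma]=\varepsilon^2\widetilde F[h\sigma].
\]
As $\sigma$ has support $[-R,R]$, every finite signed measure on this interval is
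a weak limit of measures $h\sigma$ with bounded total variation. The kernel is
continuous, so \eqref{eq:psd} follows.

If $\widetilde F[\eta]=0$, the Cauchy--Schwarz inequality for $\widetilde F$,
applied to $\eta$ and $\delta_x$, shows that $w\star\eta$ is constant on $[-R,R]$.
Suppose also that $\eta$ is supported in $[-R',R']$ with $R'<R$. Then $w\star\eta$
is real analytic for $|x|>R'$ and tends to zero at infinity, so it vanishes
identically. By Proposition~\ref{prop:w}(ii), $\eta=0$.

5. \emph{The minimizer is unique.}
Let $\sigma_1,\sigma_2$ be minimizers with supports $[-R_1,R_1]$ and $[-R_2,R_2]$.
Both give equality in \eqref{eq:psd}, so $R_1=R_2$ by Step~4. The difference
$\eta=\sigma_1-\sigma_2$ is a bounded function, and $w\star\eta$ vanishes on the
common support. Since $\xi^2\widehat w$ is bounded, Plancherel's identity gives
\[
 \frac1{2\pi}\int(\xi^2-a^2)\,\widehat w\,|\widehat\eta|^2\,d\xi
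 =-\int\eta\,\big[(w\star\eta)''+a^2\,w\star\eta\big]\,dx=0 .
\]
The weight $(\xi^2-a^2)\widehat w$ is positive almost everywhere, so $\eta=0$.
Taking for $\sigma_2$ the reflection of $\sigma_1$ shows that the minimizer is
even.
\end{proof}

To apply Lemma~\ref{lem:red} we must realize $\sigma$ as a marginal. In view of
\eqref{eq:marginal}, let $\nu$ be the measure \eqref{eq:ansatz} on $\R^3$ with
\begin{equation}\label{eq:lift}
 \varrho(r)=-\frac{\sigma'(r)}{2\pi r},\qquad \theta=\frac{\sigma(R)}{2\pi R}.
\end{equation}
All its marginals are equal to $\sigma$. Since $\sigma$ is smooth and even,
$\varrho$ is a smooth even function on $[-R,R]$. By \eqref{eq:edge},
\begin{equation}\label{eq:edge3}
 \varrho(R)>(1+k)\theta>0 .
\end{equation}
It remains to control the sign of $\varrho$ in the interior.

\begin{theorem}\label{thm:lift}
We have $\varrho'<0$ on $(0,R)$. In particular $\varrho>0$ on $[0,R]$, and $\nu$ is
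a probability measure.
\end{theorem}

\begin{proof}
Let $K=\int Y_s\,d\lambda(s)$. This is a positive, radially decreasing function on
$\R^3$, bounded by a multiple of $1/|x|$, with
$\widehat K(\xi)=\int(|\xi|^2+s^2)^{-1}d\lambda(s)$. Primes on radial functions
denote radial derivatives.

1. \emph{The function $c\varrho-K\star\nu$ is constant in $B_R$.}
Put $W^\sharp(x)=\int_{S^2}w(\omega\cdot x)\,d\omega$ for $x\in\R^3$. Fourier
inversion in polar coordinates gives
$\widehat{W^\sharp}(\xi)=2\pi\widehat w(|\xi|)/|\xi|^2$. By \eqref{eq:symbol},
\[
 (1-\Delta)(k^2-\Delta)W^\sharp=2\pi(c\,\delta_0-K).
\]
For $x\in B_R$ we have
$W^\sharp\star\nu(x)=\int_{S^2}(w\star\sigma)(\omega\cdot x)\,d\omega=D$. Applying
the two operators to this equation proves the claim.

2. \emph{Every radial $h\in H^1_0(B_R)$ satisfies}
\begin{equation}\label{eq:stab}
 \int\nabla h\cdot(K\star\nabla h)\,dx\leq c\int|\nabla h|^2\,dx .
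\end{equation}
Both sides are continuous on $H^1_0(B_R)$, so we may take $h\in C_c^\infty(B_R)$.
Its marginal $\tau$ belongs to $C_c^\infty(-R,R)$, and
$\widehat h(\xi)=\widehat\tau(|\xi|)$. The function
$\eta=\tau'''+(1+k)\tau''+k\tau'$ has integral zero. By \eqref{eq:psd} and
\eqref{eq:symbol},
\[
 0\leq\int_\R(1+\xi^2)(k^2+\xi^2)\,\xi^2\,\widehat w\,|\widehat\tau|^2\,d\xi
 =\frac1{2\pi}\int_{\R^3}|\xi|^2\big(c-\widehat K\big)|\widehat h|^2\,d\xi ,
\]
which is \eqref{eq:stab}.

3. \emph{The measure $\nu_0=\varrho(R)\one_{B_R}\,dx+\theta\,dS$ satisfies
$(K\star\nu_0)'<0$ on $(0,R)$.}
Solving \eqref{eq:yukawa}, we find for $r<R$
\[
 Y_s\star\nu_0=\frac{\varrho(R)}{s^2}
 -\Big[\varrho(R)\frac{1+sR}{s^2}-\theta R\Big]e^{-sR}\,\frac{\sinh sr}{sr}.
\]
For $0<s\leq k$ the bracket exceeds $R(\varrho(R)-s\theta)/s$, which is positive by
\eqref{eq:edge3}. So $(Y_s\star\nu_0)'<0$ on $(0,R)$. This derivative is bounded
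uniformly in $s\in(0,k]$, and we may integrate against $\lambda$.

4. \emph{The density $\varrho$ has no increasing part.}
For $r\leq R$ set
\[
 h(r)=-\int_r^R\max\{\varrho'(t),0\}\,dt,\qquad g(r)=\varrho(r)-\varrho(R)-h(r),
\]
and extend both functions by zero. They are Lipschitz, $h$ is nondecreasing, $g$ is
nonnegative and nonincreasing, and $\nu=h+g+\nu_0$. The convolution of two
nonnegative radially nonincreasing functions is radially nonincreasing, so
$(K\star g)'\leq0$. Steps~1 and~3 now give
\begin{equation}\label{eq:diffineq}
 c\varrho'<(K\star h)'\qquad\text{on }(0,R).
\end{equation}
Multiply by $h'\geq0$, note that $\varrho'h'=(h')^2$, and integrate over $B_R$. If
$h\not\equiv0$, the result contradicts \eqref{eq:stab}. Hence $h\equiv0$, and
\eqref{eq:diffineq} reads $\varrho'<0$.
\end{proof}

\section{Uniqueness theory of ground states in three dimensions}\label{sec:3d}

For $n=3$ we have $\gamma=\sqrt{Ck}$, and the Fourier transform of $W$ factorizes:
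\begin{equation}\label{eq:What}
 \widehat W(\xi)=\frac{8\pi Ck}{(k^2+|\xi|^2)^2}-\frac{8\pi}{(1+|\xi|^2)^2}
 =\frac{8\pi(\gamma^2-1)(|\xi|^2-a^2)(|\xi|^2+b^2)}{(1+|\xi|^2)^2(k^2+|\xi|^2)^2}.
\end{equation}
Here $a,b>0$ are given by
\[
 a^2=\frac{k^2-\gamma}{\gamma-1},\qquad b^2=\frac{k^2+\gamma}{\gamma+1}\in(1,k^2).
\]
The solution is expressed through the following functions of $R\geq0$:
\begin{gather*}
 \alpha=aR+2\arctan a+2\arctan\frac ak,\qquad
 \beta=bR+\log\frac{(b+1)(k+b)}{(b-1)(k-b)},\\
 T=R+2+\frac2k,\qquad q=\frac{b^2}{bT\coth\beta-1}>0,\qquad
 V=T^3-\frac{3T}{q}-2-\frac2{k^3}.
\end{gather*}

\begin{theorem}\label{thm:3d}
Let $n=3$, $\ell<1$ and $\ell<C<\ell^{-3}$. The equation
\begin{equation}\label{eq:radius}
 \frac{1-aT\cot\alpha}{a^2}=\frac{bT\coth\beta-1}{b^2}
\end{equation}
has exactly one root $R>0$ with $\pi<\alpha<2\pi$. The ground states of the Morse
potential are exactly the translates of
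\begin{equation}\label{eq:gs3}
 \rho_*=\Big(\mu_0+\mu_1\frac{\sin a|x|}{|x|}+\mu_2\frac{\sinh b|x|}{|x|}\Big)
 \one_{B_R}\,dx+\theta\,dS ,
\end{equation}
where $\mu_0=3/(4\pi V)$ and
\begin{equation}\label{eq:coeff}
\begin{gathered}
 \frac{\mu_1}{\mu_0}=-\frac{b^2(1+a^2)(k^2+a^2)\,T}{k^2(a^2+b^2)\sin\alpha},\qquad
 \frac{\mu_2}{\mu_0}=-\frac{a^2(b^2-1)(k^2-b^2)\,T}{k^2(a^2+b^2)\sinh\beta},\\
 \frac{\theta}{\mu_0}=\frac{a^2b^2}{k^2qR}.
\end{gathered}
\end{equation}
The density in \eqref{eq:gs3} is positive and strictly decreasing on $[0,R]$, the
shell has $\theta>0$, and the minimal energy is $-6(1-C\ell^3)/V$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:red} and Theorems~\ref{thm:line} and~\ref{thm:lift}, the ground
states are the translates of the measure $\nu$ given by \eqref{eq:lift}, which has
the stated sign and monotonicity properties. Moreover $W=W^\sharp$, so
$W\star\nu=D$ in $B_R$. We identify $\nu$ by the method of \cite{CHM}.

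1. \emph{The equation reduces to four algebraic conditions.}
Applying $(1-\Delta)^2(k^2-\Delta)^2$ and using \eqref{eq:What}, we see that
$(\Delta+a^2)(\Delta-b^2)\varrho$ is constant in $B_R$. As $\varrho$ is smooth and
radial, $\nu$ has the form \eqref{eq:gs3} for some coefficients.

Now let $\rho$ be any measure of the form \eqref{eq:gs3}, with arbitrary radius and
real coefficients. For $s>0$, $s\neq b$, and $r<R$, the solution of
\eqref{eq:yukawa} gives
\[
 Y_s\star\rho=\frac{\mu_0}{s^2}+\frac{\mu_1}{s^2+a^2}\frac{\sin ar}{r}
 +\frac{\mu_2}{s^2-b^2}\frac{\sinh br}{r}-\mathcal B(s)\,e^{-sR}\,\frac{\sinh sr}{sr},
\]
where
\[
 \mathcal B(s)=\mu_0\frac{sR+1}{s^2}+\mu_1\frac{s\sin aR+a\cos aR}{s^2+a^2}
 +\mu_2\frac{s\sinh bR+b\cosh bR}{s^2-b^2}-\theta R .
\]
We obtain $W\star\rho$ from the relation
$W=4\pi\big(\partial_sY_s|_{s=1}-C\,\partial_sY_s|_{s=k}\big)$. The first term
above contributes $\mu_0\widehat W(0)$. The next two contribute nothing, because
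\eqref{eq:What} vanishes at $|\xi|^2=a^2$ and $|\xi|^2=-b^2$. The last one gives a
combination of $\cosh r$, $r^{-1}\sinh r$, $\cosh kr$ and $r^{-1}\sinh kr$. These
functions and the constant are linearly independent. Hence $W\star\rho$ is constant
in $B_R$ if and only if
\begin{equation}\label{eq:four}
 \mathcal B(1)=\mathcal B'(1)=\mathcal B(k)=\mathcal B'(k)=0,
\end{equation}
and the constant is then $\mu_0\widehat W(0)$. For $\rho=\nu$ this gives
$D=\mu_0\widehat W(0)$. Both $D$ and $\widehat W(0)$ are negative, so $\mu_0>0$.

2. \emph{For $\mu_0,\theta>0$, \eqref{eq:four} is equivalent to \eqref{eq:radius}
and \eqref{eq:coeff}.}
The function $\mathcal B$ is rational and tends to $-\theta R$ at infinity. Thus
\eqref{eq:four} holds if and only if
\begin{equation}\label{eq:Bfact}
 \mathcal B(s)=-\theta R\,\frac{(s-1)^2(s-k)^2(s^2+p_1s+p_0)}{s^2(s^2+a^2)(s^2-b^2)}
\end{equation}
for some real $p_0,p_1$. The two sides of \eqref{eq:Bfact} agree exactly when their
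principal parts do. At $s=0$ this requires
\[
 \mu_0=\frac{k^2\theta R\,p_0}{a^2b^2},\qquad p_1=p_0T,
\]
so that $p_0,p_1>0$. At $s=\pm ia$ and $s=\pm b$ it requires
\begin{align*}
 \mu_1e^{\pm i\alpha}&=-\theta R\,\frac{(1+a^2)(k^2+a^2)}{a^3(a^2+b^2)}\,
 (p_0-a^2\pm ip_1a),\\
 \mu_2e^{\pm\beta}&=-\theta R\,\frac{(b^2-1)(k^2-b^2)}{b^3(a^2+b^2)}\,
 (p_0+b^2\pm p_1b).
\end{align*}
These can be solved for real $\mu_1,\mu_2$ if and only if $\sin\alpha\ne0$ and
\begin{equation}\label{eq:cots}
 aT\cot\alpha=1-\frac{a^2}{p_0},\qquad bT\coth\beta=1+\frac{b^2}{p_0}.
\end{equation}
The second equation says that $p_0=q$, and the first is then \eqref{eq:radius}. The
resulting coefficients are those in \eqref{eq:coeff}.

3. \emph{The radius $R$ of $\nu$ is the smallest positive root of
\eqref{eq:radius}.}
It is a root by Steps~1 and~2. Suppose that $R'\in(0,R)$ is another root. The same
steps produce a signed measure $\rho$ of the form \eqref{eq:gs3}, with radius $R'$
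and a nonzero shell, such that $W\star\rho$ is constant in $B_{R'}$. By
\eqref{eq:marginal}, its marginal $\tau$ is a nonzero function of bounded variation
supported in $[-R',R']$. Proposition~\ref{prop:w}(i) gives
\[
 (W\star\rho)(r)=\frac1r\int_0^r(w\star\tau)(t)\,dt,
\]
so the even function $w\star\tau$ is constant on $[-R',R']$. The distributional
derivative $\eta=\tau'$ is then a nonzero measure of total mass zero with
$w\star\eta=0$ on $[-R',R']$. Thus $F[\eta]=0$, contrary to the strict inequality in
Theorem~\ref{thm:line}.

4. \emph{There is no root with $\alpha\le\pi$, and exactly one with
$\pi<\alpha<2\pi$.}
Denote the left-hand side of \eqref{eq:radius} by $L$; the right-hand side is $1/q$.
With $z=bT/2>b$ we have $\beta>\log\frac{b+1}{b-1}>\log\frac{z+1}{z-1}$. Hence
$\coth\beta<(z^2+1)/(2z)$, that is, $1/q<T^2/4$. Subadditivity of the arctangent
gives $\alpha>2\arctan(aT/2)$. If $\alpha<\pi$, it follows that
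$aT\cot\alpha<1-a^2T^2/4$, and so $L>T^2/4>1/q$. At $\alpha=\pi$ the function $L$ has
a pole. This proves the first assertion.

At $R=0$ we have $\alpha<2\pi$, and $L\to+\infty$ as $\alpha\uparrow2\pi$. If
$a^2\leq k$, then $\alpha\leq\pi$ at $R=0$, and $L\to-\infty$ as
$\alpha\downarrow\pi$. If $a^2>k$, then $\alpha>\pi$ at $R=0$, where
$\tan(\alpha/2)=a(1+k)/(k-a^2)$ and therefore
\[
 L=\frac1k-\frac{(1+k)^2}{k(a^2-k)}<\frac1k<\frac{2b-1}{b^2}<\frac1q .
\]
In both cases there is a positive root with $\pi<\alpha<2\pi$. At any root,
\eqref{eq:cots} holds with $p_0=q$ and gives
\[
 \frac{d}{dR}\,\frac{L-1/q}{T}
 =\cot^2\alpha+\coth^2\beta-\frac{1}{T^2}\Big(\frac1{a^2}+\frac1{b^2}\Big)
 =\frac{a^2+b^2}{q^2T^2}>0 .
\]
So this branch contains only one root.

5. \emph{The mass constraint determines $\mu_0$.}
Direct integration gives
\[
 \int_0^R r\varrho(r)\sinh(sr)\,dr+\theta R\sinh(sR)
 =\tfrac12\big[e^{-sR}\mathcal B(s)-e^{sR}\mathcal B(-s)\big].
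\]
The left-hand side is $s\,\nu(\R^3)/(4\pi)+O(s^3)$ as $s\to0$. By \eqref{eq:Bfact},
\[
 e^{-sR}\mathcal B(s)=\frac{\mu_0}{s^2}\,
 \frac{e^{-sR}(1-s)^2(1-s/k)^2(1+Ts+s^2/q)}{(1+s^2/a^2)(1-s^2/b^2)} .
\]
The logarithm of the second fraction has no linear term, and its cubic term is
$Vs^3/3$. Hence $1=\nu(\R^3)=4\pi\mu_0V/3$. Finally,
$D=\mu_0\widehat W(0)=-6(1-C\ell^3)/V$.
\end{proof}

\begin{rem}
For $\ell=1/2$ and $C=2$ we have $a=b=\sqrt2$. The formulas give $R\approx1.54$ and a
minimal energy of about $-0.083$, with about $23\%$ of the mass on the shell. The
radial Quasi-Morse profiles of \cite{CHM} have no such singular part.
\end{rem}

\section{Uniqueness theory of ground states in two dimensions}\label{sec:2d}

In the plane $\widehat W$ is not rational, and no differential operator reduces the
problem to finitely many coefficients. The results of Section~\ref{sec:line} do not
depend on such a reduction, and they determine the structure of the ground state.

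\begin{theorem}\label{thm:2d}
Let $n=2$, $\ell<1$ and $\ell<C<\ell^{-2}$. The Morse potential has a unique ground
state up to translation. When centred, it has the form
\begin{equation}\label{eq:gs2}
 \rho_*=\frac{\Psi(|x|)}{\sqrt{R^2-|x|^2}}\,\one_{B_R}\,dx ,
\end{equation}
where $R>0$ and $\Psi$ is smooth, positive and strictly decreasing on the closed
interval $[0,R]$.
\end{theorem}

\begin{proof}
Let $\sigma$ and $\nu$ be the measures of Section~\ref{sec:line} for the line
potential with $n=2$. By Theorem~\ref{thm:lift}, $\nu$ is a probability measure on
$\R^3$. Let $\rho_*$ be its image under the orthogonal projection onto a plane
through the origin. Every marginal of $\rho_*$ is a marginal of $\nu$, and so equals
$\sigma$. By Lemma~\ref{lem:red}, the ground states are the translates of $\rho_*$.

The shell $\theta\,dS$ projects to the density $2\theta R/\sqrt{R^2-|x|^2}$.
Integrating $\varrho$ along the chords of the ball, we obtain \eqref{eq:gs2} with
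\[
 \Psi(r)=2\theta R+2(R^2-r^2)\int_0^1\varrho\Big(\sqrt{r^2+(R^2-r^2)z^2}\Big)\,dz .
\]
This function is smooth because $\varrho$ is smooth and even. It is positive and
strictly decreasing because $\theta>0$ and $\varrho$ is positive and decreasing.
\end{proof}

\section{Further properties of ground states for the Morse potential}
\label{sec:further}

Although we have no formula for $R$ in the plane, its size is controlled by the
frequency $a$ at which $\widehat W$ changes sign. Let $x_1\approx4.493$ be the first
positive solution of $\tan x=x$.

\begin{prop}\label{prop:size}
For $n=2,3$ and all parameters in \eqref{eq:regime}, $R<x_1/a$. For $n=3$ and fixed
$\ell$, $aR\to x_1$ as $C\uparrow\ell^{-3}$.
\end{prop}

\begin{proof}
Since $\widehat w(a)=0$, \eqref{eq:symbol} can be written as
$\widehat w(\xi)=\xi^2(\xi^2-a^2)G(\xi^2)$, where
\[
 G(t)=\frac1{(1+t)(k^2+t)}\int\frac{d\lambda(s)}{(t+s^2)(a^2+s^2)}
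\]
is strictly decreasing. Let $\eta(x)=\sin ax-ax\cos x_1$ for $|x|\leq x_1/a$, and
$\eta=0$ elsewhere. This function is odd and belongs to $H^2(\R)$, and integration by
parts gives $\int(\eta'')^2=a^2\int(\eta')^2$. Therefore
\[
 2\pi F[\eta]=\int\xi^2(\xi^2-a^2)\big(G(\xi^2)-G(a^2)\big)|\widehat\eta|^2\,d\xi<0 .
\]
By \eqref{eq:psd}, the support of $\eta$ is not contained in $[-R,R]$.

Now let $n=3$ and $C\uparrow\ell^{-3}$. Then $a\to0$, while $b$ has a limit in
$(1,k)$. We have $aT-\alpha\to0$ and $\pi<\alpha<2\pi$, so $a^2/q=O(a)$. Equation
\eqref{eq:radius} gives $\alpha\cot\alpha\to1$. Hence $\alpha\to x_1$ and
$aR\to x_1$.
\end{proof}

Uniqueness also determines the shape of large clusters. Consider the particle energy
\[
 E_N(x_1,\dots,x_N)=\frac1{N^2}\sum_{i\neq j}W(x_i-x_j).
\]

\begin{corollary}\label{cor:particles}
Let $n\in\{2,3\}$ and assume \eqref{eq:regime}. Then $\inf E_N=E[\rho_*]+O(1/N)$. If
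$X_N$ are configurations with $E_N(X_N)-\inf E_N\to0$, then suitable translates of
their empirical measures converge weakly to $\rho_*$.
\end{corollary}

\begin{proof}
A configuration with empirical measure $\rho_N$ has energy
$E[\rho_N]-W(0)/N\geq D-W(0)/N$. Independent samples from $\rho_*$ have expected energy
$(1-1/N)D$. This proves the first claim, and shows that the empirical measures of $X_N$
form a minimizing sequence for $E$. By Lemma~\ref{lem:compact} and uniqueness, every
subsequence has a further subsequence that converges to $\rho_*$ after translation.
\end{proof}

The molecular form of the potential, $e^{2m(1-r)}-2e^{m(1-r)}$, corresponds after
rescaling to $\ell=1/2$ and $C=e^m/2$. In three dimensions, Theorem~\ref{thm:3d} and
Corollary~\ref{cor:particles} thus give the limit shape and the leading-order energy of
Morse clusters for all $0<m<\log16$.

\section{Conclusion}

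We have determined the ground states of the Morse potential in two and three dimensions
for all biologically relevant parameters. In the regime \eqref{eq:regime} they are unique
up to translation, radially symmetric, and supported on a full disc or ball. In both
dimensions they are singular at the edge. The proof rests on the operators that define
the Quasi-Morse potential, which are used three times. Their first-order factors exclude
gaps in the support of the one-dimensional minimizer. The operators themselves give the
monotonicity needed to return to $\R^n$. In three dimensions their squares give the
explicit formula.

Our results concern global minimizers, and they leave open whether other local minimizers
exist. The reduction to a line also stops at $n=3$, because a density with a jump at the
end of its support is not the marginal of a radial probability measure in higher
dimensions.

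\appendix

\section{Proof of Proposition~\ref{prop:w}}\label{app:line}

We have $g_3'(0)=-2$ and $g_2'(0)=-\pi/2$. Hence $c=4(Ck-1)$ for $n=3$ and
$c=\pi(Ck-1)$ for $n=2$, and both are positive.

\textbf{Spherical averages.} For $n=3$, the average of $g_3(|\omega\cdot x|)$ is
$r^{-1}\int_0^rg_3=e^{-r}$, where $r=|x|$. For $n=2$, put
$I_j=\int_0^{\pi/2}\sin^j\vartheta\,d\vartheta$. Then
\[
 g_2(x)=\sum_{j\geq0}(j+1)I_{j+1}\frac{(-x)^j}{j!},
\]
and the average of $|\omega\cdot x|^j$ is $\frac2\pi I_jr^j$. Wallis' identity
$(j+1)I_jI_{j+1}=\pi/2$ gives $e^{-r}$ again. This proves (i).

\textbf{Fourier transforms.} The transform of $g_3(|x|)$ is $4\xi^2/(1+\xi^2)^2$. That of
$g_2(|x|)$ is therefore
\[
 \int_0^{\pi/2}\frac{4\xi^2\sin^2\vartheta}{(\xi^2+\sin^2\vartheta)^2}\,d\vartheta
 =\frac{\pi|\xi|}{(1+\xi^2)^{3/2}} .
\]
Thus $\widehat w(\xi)$ is a positive constant times
\[
 |\xi|^{n-1}\Big[Ck\,(k^2+\xi^2)^{-\frac{n+1}2}-(1+\xi^2)^{-\frac{n+1}2}\Big].
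\]
The bracket has the sign of $\gamma(1+\xi^2)-(k^2+\xi^2)=(\gamma-1)(\xi^2-a^2)$. This
proves (ii), and shows that $\widehat w(0)=0$.

\textbf{The remainder $H$.} Let $P(s)=(1-s)(k-s)$, so that $H=P(-\partial_x)w$. Since
$g_3(sx)=\partial_s(se^{-sx})$,
\[
 P(-\partial_x)\big[g_3(sx)\big]=\partial_s\big(sP(s)e^{-sx}\big).
\]
For $n=3$ this gives \eqref{eq:H} with $\kappa=(k-1)(\delta_1+Ck\,\delta_k)$. For $n=2$
and $t\in\{1,k\}$ we write
\[
 g_2(tx)=\frac1t\int_0^t g_3(sx)\,\frac{s}{\sqrt{t^2-s^2}}\,ds
\]
and integrate by parts. The boundary terms vanish because $P(t)=0$, and
\[
 P(-\partial_x)\big[g_2(tx)\big]=-t\int_0^t\frac{sP(s)\,e^{-sx}}{(t^2-s^2)^{3/2}}\,ds .
\]
Hence \eqref{eq:H} holds with
\[
 d\kappa(s)=sP(s)\Big[\frac{\one_{\{s<1\}}}{(1-s^2)^{3/2}}
 -\frac{Ck}{(k^2-s^2)^{3/2}}\Big]ds,\qquad 0<s<k .
\]
On $(1,k)$ both $P$ and the bracket are negative. On $(0,1)$ both are positive, because
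$k^2-s^2\geq k^2(1-s^2)$ and $Ck<k^3$. The density is integrable, and it is $O(s)$ near
zero. This proves (iii), and in both dimensions $\int s^{-1}d\kappa<\infty$.

\textbf{The symbol.} Applying $(1-\partial_x)(k-\partial_x)$ to \eqref{eq:H} and
accounting for the corner of $w$ at the origin, we obtain in the sense of distributions
on $\R$
\[
 (1-\partial_x^2)(k^2-\partial_x^2)w
 =-c\,\delta_0''+c_0\,\delta_0+\int(1+s)(k+s)e^{-s|x|}\,d\kappa(s)
\]
for some constant $c_0$. Put $d\lambda=2s^{-1}(1+s)(k+s)\,d\kappa$. The Fourier transform
of the identity is
\[
 (1+\xi^2)(k^2+\xi^2)\widehat w(\xi)=c\,\xi^2+c_0+\int\frac{s^2}{\xi^2+s^2}\,d\lambda(s).
\]
Since $\widehat w(0)=0$, we have $c_0=-\int d\lambda$, and (iv) follows. \qed

\section{Compactness of minimizing sequences}

The following lemma is a standard case of the concentration-compactness principle
\cite{Lions}; compare \cite{SST}. We include a proof because the line potential is
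repulsive at large distances.

\begin{lemma}\label{lem:compact}
Let $U$ be an even continuous function on $\R^d$ that tends to zero at infinity. Suppose
that $E_U[\rho]=\iint U(x-y)\,d\rho(x)\,d\rho(y)$ has a negative infimum $D_U$ over
probability measures. Then every minimizing sequence has a subsequence that converges
weakly, after translations, to a minimizer.
\end{lemma}

\begin{proof}
Let $(\rho_j)$ be minimizing. For large $j$ the function $U\star\rho_j$ is at most
$D_U/2$ at some point, which we translate to the origin. A subsequence converges vaguely
to a measure $\rho$ of mass $m\leq1$. Since $U\star\rho(0)\leq D_U/2$, we have $m>0$.

Choose radii $L_j\to\infty$ so slowly that $\rho_j(B_{L_j})\to m$. The restrictions
$\rho_j'$ of $\rho_j$ to $B_{L_j}$ converge weakly to $\rho$, so they are tight. The
remainders $\rho_j''=\rho_j-\rho_j'$ leave every compact set. The interaction between the
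two parts therefore tends to zero, and
\[
 D_U=\lim_{j\to\infty}\big(E_U[\rho_j']+E_U[\rho_j'']\big)\geq D_U\big(m^2+(1-m)^2\big).
\]
As $D_U<0$ and $m>0$, this forces $m=1$. Thus $\rho_j\to\rho$ weakly, and
$E_U[\rho]=D_U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLR} D.~Balagu\'e, J.~A. Carrillo, T.~Laurent and G.~Raoul.
Dimensionality of local minimizers of the interaction energy.
\emph{Arch. Ration. Mech. Anal.} 209 (2013).

\bibitem{BC} J.~A. Barcel\'o and A.~Carbery.
On the magnitudes of compact sets in Euclidean spaces.
\emph{Amer. J. Math.} 140 (2018).

\bibitem{BT} A.~J. Bernoff and C.~M. Topaz.
A primer of swarm equilibria.
\emph{SIAM J. Appl. Dyn. Syst.} 10 (2011).

\bibitem{CCP} J.~A. Ca\~nizo, J.~A. Carrillo and F.~S. Patacchini.
Existence of compactly supported global minimisers for the interaction energy.
\emph{Arch. Ration. Mech. Anal.} 217 (2015).

\bibitem{CP} J.~A. Ca\~nizo and F.~S. Patacchini.
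Discrete minimisers are close to continuum minimisers for the interaction energy.
\emph{Calc. Var. Partial Differential Equations} 57 (2018).

\bibitem{CHM} J.~A. Carrillo, Y.~Huang and S.~Martin.
Explicit flock solutions for Quasi-Morse potentials.
\emph{European J. Appl. Math.} 25 (2014); arXiv:1308.2883.

\bibitem{CMP} J.~A. Carrillo, S.~Martin and V.~Panferov.
A new interaction potential for swarming models.
\emph{Phys. D} 260 (2013).

\bibitem{CS1} J.~A. Carrillo and R.~Shu.
From radial symmetry to fractal behavior of aggregation equilibria for
repulsive-attractive potentials.
\emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{CS2} J.~A. Carrillo and R.~Shu.
Global minimizers of a large class of anisotropic attractive-repulsive interaction
energies in 2D.
\emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem{Daj} A.~Dajani.
Maximum diversity and support transitions on disks and three-dimensional balls.
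arXiv:2610.38031 (2026).

\bibitem{DLM} C.~Davies, T.~Lim and R.~J. McCann.
Classifying minimum energy states for interacting particles: regular simplices.
\emph{Comm. Math. Phys.} 399 (2023).

\bibitem{DCBC} M.~R. D'Orsogna, Y.~L. Chuang, A.~L. Bertozzi and L.~S. Chayes.
Self-propelled particles with soft-core interactions: patterns, stability, and collapse.
\emph{Phys. Rev. Lett.} 96 (2006), 104302.

\bibitem{FM} R.~L. Frank and R.~W. Matzke.
Minimizers for an aggregation model with attractive-repulsive interaction.
\emph{Arch. Ration. Mech. Anal.} 249 (2025).

\bibitem{LRC} H.~Levine, W.-J. Rappel and I.~Cohen.
Self-organization in systems of self-propelled particles.
\emph{Phys. Rev. E} 63 (2000), 017101.

\bibitem{Lions} P.-L. Lions.
The concentration-compactness principle in the calculus of variations. The locally
compact case, part 1.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).

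\bibitem{Lopes} O.~Lopes.
Uniqueness and radial symmetry of minimizers for a nonlocal variational problem.
\emph{Commun. Pure Appl. Anal.} 18 (2019).

\bibitem{MEBS} A.~Mogilner, L.~Edelstein-Keshet, L.~Bent and A.~Spiros.
Mutual interactions, potentials, and individual distance in a social aggregation.
\emph{J. Math. Biol.} 47 (2003).

\bibitem{Morse} P.~M. Morse.
Diatomic molecules according to the wave mechanics. II. Vibrational levels.
\emph{Phys. Rev.} 34 (1929).

\bibitem{Shu1} R.~Shu.
A family of explicit minimizers for interaction energies.
arXiv:2501.14666 (2025).

\bibitem{Shu2} R.~Shu.
Extended convexity and uniqueness of minimizers for interaction energies.
arXiv:2503.09948 (2025).

\bibitem{SST} R.~Simione, D.~Slep\v{c}ev and I.~Topaloglu.
Existence of ground states of nonlocal-interaction energies.
\emph{J. Stat. Phys.} 159 (2015).

\end{thebibliography}
\end{document}
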